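\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}

\title{The Heisenberg limit for function estimation:\\ minimax rates, adaptation and time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the minimax rates for estimating a function on the $d$-dimensional torus from $N$ quantum probes whose phase it shifts. All entangled and sequential strategies are allowed, the function lies in a Nikolskii--Besov ball of arbitrary smoothness $s$, and the loss is any $L^r$ norm. The known Heisenberg rate $N^{-s/(s+d)}$ holds in a dense zone of the parameters, where we attain it without knowing the smoothness. In the remaining sparse zone the rate is slower, and it depends polynomially on whether the phase shift can be reversed. Without reversal, probes localized in space are optimal, and for images of bounded variation the exponent is no better than in ordinary regression. The rates are exact up to constants, except on one critical surface where a logarithmic gap remains. The lower bounds rest on an identity between the dose sent to a region and the sensitivity of the strategy there.
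\end{abstract}

\section{Introduction}

Quantum metrology studies how accurately a physical quantity can be measured with a given number $N$ of probes. For a single phase, independent probes give an error of order $N^{-1/2}$, while entangled or recycled probes reach the Heisenberg limit $N^{-1}$ \citep{glm}. In many experiments the unknown is a function. It may be a fluctuating optical phase \citep{bhw}, or the image of a specimen that tolerates only a small dose of photons or electrons \citep{juffmann,okamoto}. The problem is then nonparametric, and the limit depends on the function class and on the loss.

We work in the following model. Let $f$ be a bounded real Borel function on $\T^d=\R^d/\mathbb{Z}^d$. A \emph{query} is the unitary operator
\[
O_f=\exp\Big(\ii\int f\,dE_+-\ii\int f\,dE_-\Big),
\]
where $E_+$ and $E_-$ are projection-valued measures on $\T^d$ that act on two orthogonal subspaces of a Hilbert space. The basic example is $O_f|x,b\rangle=e^{\ii bf(x)}|x,b\rangle$, together with an arbitrary memory. Here $x$ is the position of the probe, $b=1$ sends it through the specimen, $b=0$ sends it along a reference arm, and $b=-1$ applies the reversed shift. A \emph{strategy} chooses the space, $E_\pm$, a unit vector $\psi_{f,0}$ and unitaries $U_1,\dots,U_N$, none of which depends on $f$. It prepares
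\begin{equation}\label{eq:model}
\psi_{f,n}=U_nO_f\psi_{f,n-1},\qquad n=1,\dots,N,
\end{equation}
measures $\psi_f=\psi_{f,N}$ and reports an estimate $\hat f$. This covers $N$ entangled probes sent in parallel. It also covers repeated passes, randomization and measurements with feedback, since outcomes can be stored in the memory. A strategy is \emph{forward} if $E_-=0$, which is the usual physical situation, and \emph{reversible} if no such restriction is imposed. We label the two types by a number:
\[
\gamma=0\quad\text{(forward)},\qquad \gamma=1/2\quad\text{(reversible)}.
\]

The closest earlier work is that of \citet{kura}. For $d=1$, quadratic loss and a known smoothness $s$ measured in $L^2$, they obtain the rate $N^{-s/(s+1)}$. They reach it with probes localized in position, and conclude that other probes do no better. Their optimality argument treats separate groups of entangled particles and limits the group size by a phase ambiguity consideration. It does not cover general strategies (\ref{eq:model}). This leaves three questions open. What is the limit over all strategies, for general smoothness classes and losses? Can superposition over positions help, as the search examples of \citet{okamoto} suggest? And can the limit be reached when the smoothness is unknown?

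Our objective is to answer these questions. Theorem \ref{thm:rates} gives the minimax exponent for every dimension, smoothness, integrability and $L^r$ loss. As in classical nonparametrics \citep{djkp}, there is a dense zone and a sparse zone, but here the boundary between them depends on $\gamma$. Superposition over positions never improves the exponent of forward strategies. With reversal it improves the exponent throughout the forward sparse zone, provided consistent estimation is possible. Theorem \ref{thm:adapt} shows that adaptation costs only a constant factor in the dense zone, and at most a power of $\log N$ elsewhere. We do not determine the logarithmic factor on the boundary between the zones, except for H\"older balls under uniform loss, nor the exact price of adaptation outside the dense zone.

Several parts of the picture are known in other settings. The Heisenberg limit for finitely many unrestricted phases is studied by \citet{gorecki}. \citet{heinrich04,heinrich26} treats the quantum approximation of Sobolev functions when one query returns a function value to any precision, so that precision has no cost. \citet{tang} prove that amplitude amplification needs inverse queries. \citet{allen} and \citet{escudero} obtain further lower bounds for forward strategies, the former including search with coherent errors. The loss of the Grover speedup without reversal is therefore not new. What we need, and prove, is a form of it that is sharp jointly in the number of locations, the number of active locations and the size of the phases.

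Section \ref{sec:general} treats finitely many coefficients, with no smoothness assumption. It contains the dose identity, the lower bounds and the recovery procedures. Section \ref{sec:app} applies them to smoothness classes, gives examples and turns to adaptation. The longer proofs are collected in the Appendix.

\subsection*{Notations}
The $L^r(\T^d)$ norm is $\|\cdot\|_r$ and the Hilbert norm is $\|\cdot\|$. Inner products are linear in the second argument. Norms on $\R^m$ are normalized: $|v|_r=(m^{-1}\sum_k|v_k|^r)^{1/r}$ and $|v|_\infty=\max_k|v_k|$. We set $1/\infty=0$. The vectors $e_i$ form the canonical basis, and $\Delta_h^\ell f(x)=\sum_{i=0}^\ell(-1)^{\ell-i}\binom{\ell}{i}f(x+ih)$.

The law of the outcome of a strategy is $P_f$. Thus $P_f(A)=\langle\psi_f,M_A\psi_f\rangle$ for an operator $0\le M_A\le\mathrm{Id}$, and $|P_f(A)-P_{f'}(A)|\le\|\psi_f-\psi_{f'}\|$. The letters $c,C$ and the symbols $\lesssim,\asymp$ refer to positive constants that may depend on the fixed parameters $d,\ell,s,p,r,L$ only.

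\section{General case}\label{sec:general}

The \emph{dose} of a strategy under $f$ is the positive measure $\nu_f$ given by
\[
\nu_f(g)=\sum_{n=0}^{N-1}\Big\langle\psi_{f,n},\int g\,d(E_++E_-)\,\psi_{f,n}\Big\rangle .
\]
It counts the expected number of probes sent through each part of the specimen, and $\nu_f(1)\le N$. For $\theta\in\R^m$ and $a>0$, put
\[
F(a)=m^{-1}\#\{k:|\theta_k|>a\},\qquad T(a)=\big|\big(\min(|\theta_k|,a)\big)_k\big|_r .
\]
We shall use the elementary inequalities
\begin{equation}\label{eq:T}
T(xa)\le xT(a)\ \text{ for }x\ge1,\qquad T(a)\le T(a')+a\rho^{1/r}\ \text{ if }F(a')\le\rho,\ \rho>0 .
\end{equation}

\subsection{Assumptions}

The first condition is used for lower bounds and the other two for upper bounds.

\medskip\noindent
$\boldsymbol{A_1}$ \textbf{Alternatives.} The Borel functions $g_1,\dots,g_m$ are nonnegative and $\sum_kg_k\le1$. For $t\in\R^m$ we write $f_t=\sum_kt_kg_k$, and we abbreviate $\psi_{f_t},P_{f_t},\nu_{f_t}$ to $\psi_t,P_t,\nu_t$.

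\medskip\noindent
$\boldsymbol{A_2}$ \textbf{Coefficients.} We have $|f|\le1$ and $\theta_k=\sum_{i=0}^\ell c_{ki}f(x_{ki})$ for $k\le m$. The points $x_{ki}$ and the weights $c_{ki}$ are known, and $\sum_i|c_{ki}|\le2^\ell$.

\medskip\noindent
$\boldsymbol{A_3}$ \textbf{Sparsity.} We have $F(a)\le\rho$ for known numbers $a>0$ and $\rho\in[1/m,1]$.

\begin{rem}\leavevmode
\begin{itemize}
\item Positivity in $\boldsymbol{A_1}$ is what lets us continue a forward strategy analytically in the height of a bump.
\item In $\boldsymbol{A_2}$, the bound on $f$ removes the ambiguity modulo $2\pi$. In the application, the $\theta_k$ are finite differences.
\item Condition $\boldsymbol{A_3}$ allows all the coefficients to be nonzero. It is void when $\rho=1$.
\end{itemize}
\end{rem}

\subsection{Results}
\subsubsection{Dose and lower bounds}

\begin{thm}\label{thm:dose}
Let $f$ and $g\ge0$ be bounded Borel functions.
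\begin{enumerate}
\item[(a)] Every forward strategy satisfies
\[
\int_\R\frac{\|\psi_{f+ug}-\psi_f\|^2}{u^2}\,du=2\pi\,\nu_f(g).
\]
\item[(b)] For a forward strategy, if $P_f(A)\ge3/4$, $y>0$ and $y\nu_f(g)\le1/32$, then
\[
\int_\R\log\frac1{P_{f+ug}(A)}\;\frac{y\,du}{\pi(u^2+y^2)}\le\log4 .
\]
\item[(c)] Every strategy satisfies $\|\psi_{f+g}-\psi_f\|^2\le2\sqrt{\nu_f(g)\,\nu_{f+g}(g)}$.
\end{enumerate}
\end{thm}

\begin{proof}
We use two facts on the upper half-plane \citep[Chapters I and II]{garnett}. A bounded harmonic function that is continuous up to the boundary is the Poisson integral of its boundary values. If $B\not\equiv0$ is bounded, analytic and continuous up to the boundary, then $\log|B|$ is at most the Poisson integral of its boundary values.

For a forward strategy, $O_{f+zg}=O_fe^{\ii zG}$ with $G=\int g\,dE_+\ge0$. Hence $\psi(z)=\psi_{f+zg}$ is entire, and $\|\psi(z)\|\le1$ when $\operatorname{Im}z\ge0$. Differentiating (\ref{eq:model}) gives $\langle\psi(0),\psi'(0)\rangle=\ii\nu_f(g)$. The function $h(z)=1-\operatorname{Re}\langle\psi(0),\psi(z)\rangle$ is harmonic, nonnegative and bounded in the upper half-plane, so
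\[
\frac{h(\ii y)}y=\frac1\pi\int_\R\frac{h(u)}{u^2+y^2}\,du .
\]
As $y\downarrow0$, the left side tends to $\nu_f(g)$ and the right side increases to $\pi^{-1}\int h(u)u^{-2}du$. Since $2h(u)=\|\psi(u)-\psi(0)\|^2$ for real $u$, this proves (a). It also shows that $h(\ii y)\le y\nu_f(g)$.

Under the hypothesis of (b), we therefore have $\|\psi(\ii y)-\psi(0)\|^2\le2h(\ii y)\le1/16$. Let $B(z)=\langle M_A\psi(0),\psi(z)\rangle$. Then $|B(\ii y)|\ge3/4-1/4=1/2$, and $|B(u)|^2\le P_{f+ug}(A)$ for real $u$. The second fact gives (b).

For (c), telescope over the queries:
\[
1-\langle\psi_{f+g},\psi_f\rangle=\sum_{n<N}\big\langle\psi_{f+g,n},(\mathrm{Id}-O_{f+g}^*O_f)\psi_{f,n}\big\rangle .
\]
As $|1-e^{\pm\ii g}|\le g$, the Cauchy--Schwarz inequality bounds the modulus of the sum by $\sqrt{\nu_{f+g}(g)\nu_f(g)}$.
\end{proof}

\begin{rem}
Identity (a) involves only the dose under the null function $f$. A forward strategy cannot gain by focusing on a bump of unknown height that it has begun to detect. Inequality (c) also involves the dose under the alternative, which leaves room for such a gain. Part (c) is the adversary argument of \citet{ambainis}. For a fixed Hamiltonian bounded below, analyticity in a half-plane was used by \citet{khalfin}, and the mean energy bounds the speed of evolution \citep{margolus}. Parts (a) and (b) carry these ideas over to arbitrary sequential strategies.
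\end{rem}

\begin{prop}\label{prop:lower}
Assume $\boldsymbol{A_1}$, let $a>0$, and consider a strategy of type $\gamma$ that reports $\hat t\in\R^m$.
\begin{enumerate}
\item[(a)] Let $K$ be an integer with $1\le K\le m/9$, and $\rho=K/m$. Suppose that $P_t(|\hat t-t|_r<a\rho^{1/r}/4)\ge3/4$ whenever $t$ has exactly $K$ nonzero entries, all in $[a,2a]$. Then $N\ge c\,m\rho^\gamma/a$.
\item[(b)] Let $\gamma=0$. Suppose that $P_t(|\hat t-t|_\infty\le a/8)\ge3/4$ for all $t\in[0,a]^m$. Then $N\ge c\,m\log(m)/a$, provided $m$ exceeds an absolute constant.
\end{enumerate}
\end{prop}
\begin{proof}
It is given in Section \ref{app:lower}.
\end{proof}

\subsubsection{Recovery of coefficients}

The next theorem matches Proposition \ref{prop:lower}.

\begin{thm}\label{thm:vector}
Assume $\boldsymbol{A_2}$. Let $a>0$, $\rho\in[1/m,1]$, $\eta\in(0,1/2]$ and $r\in[1,\infty]$. There is a procedure of type $\gamma$ that always makes at most
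\[
C\eta^{-2}\,m\rho^\gamma/a
\]
queries, this bound being multiplied by $\log(2\rho m)$ when $\gamma=0$ and $r=\infty$. If $\boldsymbol{A_3}$ holds, then with probability at least $1-\eta$ its output satisfies
\begin{equation}\label{eq:vector}
|\hat\theta-\theta|_r\le T(a)+Ca\rho^{1/r}.
\end{equation}
For $r=\infty$, on the same event, $|\hat\theta-\theta|_\infty\le5a$, and $\hat\theta_k=0$ whenever $|\theta_k|\le a$. The constant $C$ depends only on $\ell$ and $r$. When $\gamma=0$, every query is made at a classically known point.
\end{thm}
\begin{proof}
It is given in Section \ref{app:vector}.
\end{proof}

\begin{rem}
The forward procedure is a sequential thresholding rule in the spirit of \citet{malloy}. The reversible one adapts to real coefficients the bounded-error search of \citet{hoyer} and the robust recovery of \citet{buhrman}.
\end{rem}

\section{Application to Nikolskii--Besov classes}\label{sec:app}

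Fix an integer $\ell\ge1$, and let $0<s<\ell$, $1\le p,r\le\infty$ and $L>0$. The class $\Fc=\Fc(s,p,L)$ consists of the Borel functions $f:\T^d\to[-1,1]$ such that
\[
\|\Delta^\ell_{he_i}f\|_p\le Lh^s,\qquad 0<h\le1,\quad i=1,\dots,d .
\]
When $r=\infty$ we also require $f$ to be continuous. This is a ball of $B^s_{p,\infty}$ intersected with the unit ball of $L^\infty$. The \emph{minimax error} $R_{N,\gamma}$ is the infimum of the numbers $\epsilon$ for which some strategy of type $\gamma$ with $N$ queries satisfies
\[
\sup_{f\in\Fc}P_f\big(\|\hat f-f\|_r>\epsilon\big)\le1/4 .
\]

\subsection{Minimax rates}

Define
\[
\sigma=\max(s-d/p,0),\qquad\delta=\min(d,sp),\qquad\tau=\sigma+\delta/r ,
\]
so that $s=\sigma+\delta/p$. At scale $h$, the class contains bumps of height of order $h^\sigma$ on a fraction $h^\delta$ of the torus, and these have $L^r$ norm of order $h^\tau$. Put
\[
\alpha_\gamma=\min\Big\{\frac s{s+d},\ \frac{\tau}{\sigma+d-\gamma\delta}\Big\},\qquad
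\zeta_\gamma=\frac dp-\frac{s+d}r-\gamma s .
\]
Since $\tau(s+d)-s(\sigma+d-\gamma\delta)=-\delta\zeta_\gamma$, the first term is the smaller in the \emph{dense zone} $\zeta_\gamma<0$, and the second is the smaller in the \emph{sparse zone} $\zeta_\gamma>0$.

\begin{thm}\label{thm:rates}
Let $\gamma\in\{0,1/2\}$. As $N\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] If $\zeta_\gamma\ne0$, then $R_{N,\gamma}\asymp N^{-\alpha_\gamma}$.
\item[(b)] If $\gamma=0$ and $p=r=\infty$, then $R_{N,0}\asymp(\log N/N)^{s/(s+d)}$.
\item[(c)] In the other cases with $\zeta_\gamma=0$, we have $N^{-\alpha_\gamma}\lesssim R_{N,\gamma}\lesssim N^{-\alpha_\gamma}(\log N)^{11}$.
\end{enumerate}
For $\gamma=0$, the upper bounds are attained by probes localized in position.
\end{thm}
\begin{proof}
It is given in Section \ref{app:rates}.
\end{proof}

\begin{cor}
The same bounds hold for the minimax risk $\inf\sup_{f\in\Fc}(\E_f\|\hat f-f\|_r^2)^{1/2}$.
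\end{cor}
\begin{proof}
The lower bounds follow from Markov's inequality. For the upper bounds we combine the median device of \citet{nemirovsky} with the selection rule of \citet{lepski}. Let $\epsilon$ be the upper bound of Theorem \ref{thm:rates} for $N$ queries. With $\lfloor N4^{-i}\rfloor$ queries, the error is at most $\epsilon_i=C4^i\epsilon$ with probability at least $3/4$.

For each $i\ge1$ with $4^i\le N$, run that strategy $2^i$ times. Let $\hat f_i$ be an output within $2\epsilon_i$ of more than half of the outputs, or any output if there is none. By Hoeffding's inequality, $\|\hat f_i-f\|_r\le3\epsilon_i$ except with probability $e^{-2^i/8}$. For the first $i$ with $4^i>N$, take $\hat f_i=0$, which always satisfies this bound. At most $N$ queries are used in all.

Report $\hat f_i$ for the smallest $i$ such that $\|\hat f_i-\hat f_{i'}\|_r\le6\epsilon_{i'}$ for all $i'\ge i$. For every $i$, the error exceeds $9\epsilon_i$ with probability at most $\sum_{i'\ge i}e^{-2^{i'}/8}$. Its second moment is thus $O(\epsilon^2)$.
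\end{proof}

\begin{rem}
The lower bounds use $N$ only through $\nu_f(1)\le N$. They therefore hold for any finite number of queries when the expected dose is at most $N$ on $\Fc$. They also use only sums of smooth bumps at one scale. Hence Theorem \ref{thm:rates} holds as well for the intersection of $\{|f|\le1\}$ with a ball of $B^s_{p,q}$ or $W^s_p$, or, for $s=p=1$, with a ball of bounded variation.
\end{rem}

\subsection{Examples}

\subsubsection{Homogeneous smoothness}
If $r\le p$ and $r<\infty$, the rate is $N^{-s/(s+d)}$ for both types. For $d=1$ and $p=r=2$, this proves that the rate of \citet{kura} is optimal among all strategies, even with reversal. For H\"older balls under uniform loss, the forward rate is $(\log N/N)^{s/(s+d)}$ and the reversible rate is $N^{-s/(s+d)}$.

\subsubsection{Sobolev balls under uniform loss}
For $p=2$, $r=\infty$ and $d/2<s<d$, the forward rate is $N^{-(2s-d)/(2s+d)}$ and the reversible rate is $N^{-(2s-d)/(2s)}$. More generally, $\alpha_{1/2}>\alpha_0$ exactly when $\zeta_0>0$ and $\tau>0$. In that case reversible strategies are polynomially better than all forward ones.

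\subsubsection{Images of bounded variation}
Take $d=2$, $s=p=1$ and $r=2$. The forward rate is $N^{-1/4}$. This exponent is already reached in Gaussian white noise regression with sample size $N$ \citep{delalamo}, so entanglement and repeated passes do not improve on the classical exponent. With reversal the exponent becomes $1/3$.

\subsection{Adaptation}

The strategies of Theorem \ref{thm:rates} spend most of their queries near one resolution level, which depends on $s$ and $p$. This choice has to be made before most of the data exist, so it cannot be left to a selection rule applied afterwards. Spreading the queries over all levels loses a power of $\log N$. In the dense zone, a pilot experiment of negligible cost removes this loss.

\begin{thm}\label{thm:adapt}
Fix $d$, $\ell$ and $\gamma$.
\begin{enumerate}
\item[(a)] There is a strategy of type $\gamma$ with $N$ queries, not depending on $s,p,L,r$, such that for all values of these parameters
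\[
\sup_{f\in\Fc(s,p,L)}P_f\big(\|\hat f-f\|_r>CN^{-\alpha_\gamma}(\log N)^{13}\big)\le1/4 .
\]
\item[(b)] For each $r$ there is a strategy of type $\gamma$ with $N$ queries, not depending on $s,p,L$, such that whenever $\zeta_\gamma<0$
\[
\sup_{f\in\Fc(s,p,L)}P_f\big(\|\hat f-f\|_r>CN^{-s/(s+d)}\big)\le1/4 .
\]
\end{enumerate}
\end{thm}
\begin{proof}
It is given in Section \ref{app:adapt}.
\end{proof}

\begin{rem}
We have not tried to optimize the powers of $\log N$ in Theorems \ref{thm:rates}(c) and \ref{thm:adapt}(a). We do not know whether adaptation has an unavoidable price in the sparse zone.
\end{rem}

\appendix
\section{Appendix}

\subsection{Three technical lemmas}

We use two results of \citet{bhmt}. The first is phase estimation. With $M$ controlled applications of $e^{\ii\phi}$, one obtains an estimate whose distance to $\phi$ on the circle exceeds $x$ with probability at most $C/(Mx)$, for every $x>0$. The second is amplitude amplification. Suppose that a unitary circuit $\mathcal A$ raises a flag with probability $q$. Then a circuit that calls $\mathcal A$ twice and $\mathcal A^{-1}$ once produces a state whose flagged component is that of $\mathcal A$ multiplied by $3-4q$.

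\begin{lem}\label{lem:measure}
Assume $\boldsymbol{A_2}$, and let $a>0$ and $\lambda\ge1$. With at most $C\lambda/a$ forward queries at the points $x_{ki}$, one obtains $\tilde\theta_k$ such that
\[
P(|\tilde\theta_k-\theta_k|>ua)\le(2u)^{-\lambda}\qquad\text{for all }u\ge1 .
\]
The procedure can be run as a unitary circuit controlled by a register that holds $k$.
\end{lem}
We call this \emph{measuring $\theta_k$ with accuracy $a$ and confidence $\lambda$}.

\begin{proof}
If $a\ge2^\ell$, return $0$. Otherwise apply phase estimation to each $f(x_{ki})$, represent the result in $(-\pi,\pi]$ and clip it to $[-1,1]$. Since $\pi-1>2$, the resulting error is at most the error on the circle. For a suitable $M\asymp1/a$, the corresponding linear combination misses $\theta_k$ by more than $ua$ with probability at most $1/(16u)$. The median of $2\lceil\lambda\rceil+1$ repetitions does so with probability at most $2^{2\lceil\lambda\rceil+1}(16u)^{-\lceil\lambda\rceil-1}\le(2u)^{-\lambda}$. The classical steps can be computed reversibly.
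\end{proof}

\begin{lem}\label{lem:search}
Assume $\boldsymbol{A_2}$. Let $v\in\R^m$ be known, $0<\beta<\beta'$ and $1\le K\le m$. There is a reversible procedure with at most $C\sqrt{m/K}/(\beta'-\beta)$ queries that returns at most one index and has the following property. If at most $K$ indices satisfy $|\theta_k-v_k|>\beta$, then each index with $|\theta_k-v_k|>\beta'$ is returned with probability at least $1/(18K)$.
\end{lem}
\begin{proof}
Test number $n\ge0$ measures $\theta_k$ with accuracy $(\beta'-\beta)/2$ and confidence $n+7$. It accepts if $|\tilde\theta_k-v_k|>(\beta+\beta')/2$. Its acceptance probability $\pi_n(k)$ is at most $2^{-n-7}$ if $|\theta_k-v_k|\le\beta$, and at least $1-2^{-n-7}$ if $|\theta_k-v_k|>\beta'$.

Let $\mathcal A_0$ apply test $0$ to a uniform superposition of the indices, and raise a flag on acceptance. Let $\mathcal A_{n+1}$ amplify $\mathcal A_n$ once and then apply test $n+1$ in fresh registers. Its flag is raised when the old flag is raised and the test accepts. Write $q_n(k)$ for the probability that $\mathcal A_n$ yields a flag and the index $k$, and $q_n=\sum_kq_n(k)$. Then
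\[
q_0(k)=\pi_0(k)/m,\qquad q_{n+1}(k)=q_n(k)(3-4q_n)^2\pi_{n+1}(k).
\]
Since $(3-4q_n)^2\le9$, we get $q_n\le9^nK/m+2^{-7}(9/256)^n$. Let $n^*$ be the largest integer with $9^{n^*}\le m/K$. Then $\sum_{n<n^*}q_n\le1/7$. If $|\theta_k-v_k|>\beta'$, it follows that
\[
q_{n^*}(k)\ge\frac{9^{n^*}}m\Big(1-\frac83\cdot\frac17\Big)(1-2^{-6})\ge\frac1{18K}.
\]
Run $\mathcal A_{n^*}$ and return the index if the flag is raised. The number $Q_n$ of queries in $\mathcal A_n$ satisfies $Q_{n+1}\le3Q_n+C(n+1)/(\beta'-\beta)$, so $Q_{n^*}\le C3^{n^*}/(\beta'-\beta)$.
\end{proof}

The last lemma reduces a function to coefficients that satisfy $\boldsymbol{A_2}$. As in \citet{heinrich08}, the interpolation nodes are shifted at random. Draw $\omega$ uniformly on $\T^d$. Put $\theta_0=f(\omega)$ and $m_0=1$. For $j\ge1$, let $\theta_j$ be the vector of the $m_j=d2^{jd}$ numbers
\[
\Delta^\ell_{2^{-j}e_i}f(\omega+2^{-j}n),\qquad i\le d,\quad n\in\{0,\dots,2^j-1\}^d .
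\]

\begin{lem}\label{lem:disc}
For $f\in\Fc$ we have $\E|\theta_j|_p\le C2^{-js}$. Moreover, there are linear maps $\mathcal R_j$, depending only on $d$ and $\ell$, with the following property for almost every $\omega$. For any vectors $\hat\theta_j$, of which finitely many are nonzero, the function $\hat f=\sum_j(\mathcal R_j\hat\theta_j)(\cdot-\omega)$ satisfies
\begin{equation}\label{eq:synth}
\|\hat f-f\|_r\le C\sum_{j\ge0}|\hat\theta_j-\theta_j|_r .
\end{equation}
\end{lem}
\begin{proof}
The first claim holds because each node is uniformly distributed.

Write $f^\omega=f(\omega+\cdot)$. On the cube $2^{-j}(n+[0,1)^d)$, let $\mathcal I_jf^\omega$ be the polynomial of degree less than $\ell$ in each variable that interpolates $f^\omega$ on $2^{-j}(n+\{0,\dots,\ell-1\}^d)$. By periodicity, $\mathcal I_0f^\omega=\theta_0$, and we let $\mathcal R_0\theta_0$ be this constant function.

For $j\ge1$, consider the cube of level $j-1$ with corner $2^{-j+1}n$. On it, $(\mathcal I_j-\mathcal I_{j-1})f^\omega$ depends linearly on the values of $f^\omega$ on the grid $2^{-j}(2n+\{0,\dots,2\ell-1\}^d)$. It vanishes when those values come from a polynomial of degree less than $\ell$ in each variable. Such polynomials are exactly the functions on the grid whose $\ell$-th differences along every axis vanish. Hence $(\mathcal I_j-\mathcal I_{j-1})f^\omega$ is, on this cube, a linear function of boundedly many entries of $\theta_j$. After rescaling, this linear function can be taken to be the same for all cubes and levels. This defines $\mathcal R_j$ with $(\mathcal I_j-\mathcal I_{j-1})f^\omega=\mathcal R_j\theta_j$. Each entry is used a bounded number of times, so $\|\mathcal R_jv\|_r\le C|v|_r$.

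If $f$ is continuous, then $\mathcal I_jf^\omega\to f^\omega$ uniformly. If $r<\infty$, then $\E\|\mathcal I_jf^\omega\|_r^r\le C\|f\|_r^r$, and the density of continuous functions gives $\E\|\mathcal I_jf^\omega-f^\omega\|_r^r\to0$. In both cases $\mathcal I_jf^\omega\to f^\omega$ in $L^r$ almost surely along a subsequence. The triangle inequality then gives (\ref{eq:synth}).
\end{proof}

\subsection{Proposition \ref{prop:lower}}\label{app:lower}

\begin{proof}[Proof of (a)]
Let $S$ be a uniform subset of size $K$. Let $t$ have independent uniform entries in $[a,2a]$ on $S$, and zero entries elsewhere. Let $I$ be uniform in $S$, and let $t'$ be $t$ with its $I$-th entry set to zero. Given $t'$, the index $I$ is uniform among $m-K+1\ge8m/9$ indices, and $t_I$ is independent of $(t',I)$. Therefore
\begin{equation}\label{eq:doses}
\E\,\nu_{t'}(g_I)\le\frac{9N}{8m},\qquad\E\,\nu_t(g_I)\le\frac NK .
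\end{equation}

Let $\hat S$ index the $K$ largest entries of $\hat t$, with ties broken by a fixed rule. Pair each index of $S\setminus\hat S$ with one of $\hat S\setminus S$. In each pair, one of the two errors is at least $a/2$. Thus $|S\setminus\hat S|\ge K/2$ implies $|\hat t-t|_r\ge a\rho^{1/r}/4$, and so $\E P_t(I\in\hat S)\ge3/8$. On the other hand, $\E P_{t'}(I\in\hat S)\le K/(m-K+1)\le1/8$. It follows that
\[
\E\|\psi_t-\psi_{t'}\|^2\ge1/16 .
\]

For a forward strategy, average over $t_I$ first. Theorem \ref{thm:dose}(a) and (\ref{eq:doses}) give
\[
\E\|\psi_t-\psi_{t'}\|^2=\E\,\frac1a\int_a^{2a}\|\psi_{t'+ue_I}-\psi_{t'}\|^2du\le8\pi a\,\E\,\nu_{t'}(g_I)\le\frac{9\pi aN}m .
\]
For a reversible strategy, Theorem \ref{thm:dose}(c), the Cauchy--Schwarz inequality and (\ref{eq:doses}) bound the same expectation by $4aN\sqrt{9/(8mK)}$. In both cases $N\ge c\,m\rho^\gamma/a$.
\end{proof}

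\begin{proof}[Proof of (b)]
Let $A_t=\{|\hat t-t|_\infty\le a/8\}$. Draw $I$ uniformly in $\{1,\dots,m\}$, and then $t$ uniformly in $[0,a]^m\cap\{t_I\le a/2\}$. Independently, draw $U$ uniformly in $[a/3,a/2]$. Put $X=P_{t+Ue_I}(A_t)$.

Given $I$ and $U$, the vector $t'=t+Ue_I$ lies in $[0,a]^m$ and has density at most $2a^{-m}$. For fixed $t'$ and $U$, the events $A_{t'-Ue_k}$, $k\le m$, are disjoint, because $U>a/4$. Hence $\E X\le2/m$.

Given $(t,I)$, apply Theorem \ref{thm:dose}(b) with $y=\min\{a,1/(32\nu_t(g_I))\}$. The Poisson kernel is at least $y/(2\pi a^2)$ on $[a/3,a/2]$, so
\[
\E[\log(1/X)\mid t,I]\le Ca/y\le C\big(1+a\nu_t(g_I)\big).
\]
The law of $(t,I)$ is at most twice the uniform law, so $\E\nu_t(g_I)\le2N/m$. Jensen's inequality now gives $\log(m/2)\le C(1+aN/m)$, which proves the claim.
\end{proof}

\subsection{Theorem \ref{thm:vector}}\label{app:vector}

Call an index $k$ \emph{small} if $|\theta_k|\le a$, and \emph{large} otherwise. By $\boldsymbol{A_3}$ there are at most $\rho m$ large indices.

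\begin{proof}[Proof for forward strategies]
Let $\lambda\ge1$ be chosen below, and let $n^*\ge0$ be the least integer with $2^{n^*}\lambda\ge\lambda+\log_2(1/\rho)$. For each $k$, measure $\theta_k$ with accuracy $a$ and successive confidences $2^n\lambda$, $n=0,\dots,n^*$. Stop and set $\hat\theta_k=0$ as soon as a measurement has modulus at most $2a$. If none does, let $\hat\theta_k$ be the last measurement.

A small index passes stage $n$ with probability at most $2^{-2^n\lambda}$, so its expected cost is at most $C\lambda/a$. A large index costs at most $C(\lambda+\log(1/\rho))/a$. Since $\rho\log(1/\rho)\le1$, the expected total is at most $Cm\lambda/a$. Abort if the cost would exceed $2/\eta$ times this bound. This happens with probability at most $\eta/2$. It remains to analyze the procedure without the cap.

For small $k$, let $Z_k=|\hat\theta_k-\theta_k|$ if $\hat\theta_k\ne0$, and $Z_k=0$ otherwise. For large $k$, let $Z_k$ be the largest error among its measurements if that error exceeds $a$, and $Z_k=0$ otherwise. In both cases $Z_k\in\{0\}\cup(a,\infty)$, and
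\[
|\hat\theta_k-\theta_k|\le|\theta_k|+Z_k\quad(k\text{ small}),\qquad|\hat\theta_k-\theta_k|\le3a+Z_k\quad(k\text{ large}).
\]
Let $u\ge1$. By Lemma \ref{lem:measure}, $P(Z_k>ua)$ is at most $(2u)^{-2^{n^*}\lambda}\le\rho(2u)^{-\lambda}$ for small $k$, and at most $2(2u)^{-\lambda}$ for large $k$. Hence
\[
\sum_kP(Z_k>ua)\le3\rho m(2u)^{-\lambda}.
\]

If $r<\infty$ and $\lambda\ge r+1$, integration gives $\E|Z|_r^r\le3(1+r)2^{-\lambda}\rho a^r$. With $\lambda=C\log(2/\eta)$, we get $|Z|_r\le a\rho^{1/r}$ except with probability $\eta/2$, and (\ref{eq:vector}) follows. If $r=\infty$, take $\lambda=\log_2(6\rho m/\eta)$. Then $Z=0$ except with probability $\eta/2$, which gives all the assertions. In both cases the cap is within the announced number of queries.
\end{proof}

\begin{proof}[Proof for reversible strategies]
For $n\ge0$, put
\[
K_n=\rho m4^{-n},\qquad\beta_n=a\Big(2-\frac1{n+1}\Big),\qquad\lambda_n=C\log\frac{2(n+1)}\eta .
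\]
We update a vector $v$, starting from $v=0$, so that at the start of round $n$ at most $K_n$ indices satisfy $|\theta_k-v_k|>\beta_n$. This holds for $n=0$.

If $K_n\ge1$, round $n$ runs Lemma \ref{lem:search} with parameters $(\beta_n,\beta_{n+1},K_n)$ independently $\lceil18\lambda_nK_n\rceil$ times. For each index returned, it then replaces $v_k$ by a new measurement with accuracy $a$ and confidence $\lambda_n$. After the round, $|\theta_k-v_k|>\beta_{n+1}$ is possible only if $k$ had this property before and was missed, or if its new measurement failed. The expected number of such indices is at most
\[
K_ne^{-\lambda_n}+19\lambda_nK_n2^{-\lambda_n}\le\frac{\eta K_{n+1}}{2(n+1)^2},
\]
for a large enough constant in $\lambda_n$. By Markov's inequality, the property is preserved in all rounds with probability at least $1-\eta$. Once $K_n<1$, it says that $|v-\theta|_\infty\le2a$.

Set $\hat\theta_k=v_k$ if $|v_k|>3a$, and $\hat\theta_k=0$ otherwise. Small indices are then estimated by zero, and all errors are at most $5a$. This implies (\ref{eq:vector}) for every $r$. The number of queries is at most
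\[
\frac Ca\sum_n\Big((n+2)^2\lambda_n\sqrt{mK_n}+\lambda_n^2K_n\Big)\le C\log^2(2/\eta)\,\frac{m\sqrt\rho}a .\qedhere
\]
\end{proof}

\subsection{Theorem \ref{thm:rates}}\label{app:rates}

\begin{proof}[Proof of the lower bounds]
Fix a smooth function $0\le g\le1$ supported in $(0,1)^d$ and equal to $1$ on $[1/4,3/4]^d$. At level $j$, let $g_1,\dots,g_m$ be its rescaled copies in the $m=2^{jd}$ dyadic cubes. They satisfy $\boldsymbol{A_1}$, and
\[
\|\Delta^\ell_{he_i}f_t\|_p\le C\min\{1,(2^jh)^\ell\}\,|t|_p\le C(2^jh)^s|t|_p .
\]
Thus $f_t\in\Fc$ when $|t|_\infty\le1$ and $|t|_p\le c2^{-js}$. Given $\hat f$, let $\hat t_k$ be its mean over the central cube of volume $2^{-d}/m$ on which $g_k=1$. Then $|\hat t-t|_r\le2^d\|\hat f-f_t\|_r$.

For large $j$, apply Proposition \ref{prop:lower}(a) with the two choices
\[
(K,a)=\big(\lfloor m/9\rfloor,\ c2^{-js}\big)\qquad\text{and}\qquad(K,a)=\big(\lceil2^{j(d-\delta)}\rceil,\ c2^{-j\sigma}\big).
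\]
For small $c$ both give functions in $\Fc$, the second because $s=\sigma+\delta/p$. By the first, an error below a small multiple of $2^{-js}$ requires $N\gtrsim2^{j(s+d)}$. By the second, an error below a small multiple of $2^{-j\tau}$ requires $N\gtrsim2^{j(\sigma+d-\gamma\delta)}$. Taking in each case the least $j$ for which the requirement fails, we get $R_{N,\gamma}\gtrsim N^{-\alpha_\gamma}$.

If $\gamma=0$ and $p=r=\infty$, apply Proposition \ref{prop:lower}(b) with $a=c2^{-js}$. An error below $a/8$ requires $N\gtrsim j2^{j(s+d)}$. This is the lower bound in (b).
\end{proof}

\begin{proof}[Proof of the upper bounds]
We estimate the vectors $\theta_j$, use (\ref{eq:synth}), and clip $\hat f$ to $[-1,1]$. Clipping settles the case $\tau=0$, where $\alpha_\gamma=0$.

For (b), choose $J$ such that $2^{J(s+d)}$ is of the order of a small multiple of $N/\log N$. Measure every coefficient of each level $j\le J$ with accuracy $2^{-Js-(J-j)d/2}$ and confidence $2\log_2N$. Estimate the higher levels by zero. The cost is at most $C2^{J(s+d)}\log N\le N$, and the error is at most $C2^{-Js}$ with probability tending to one.

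In the other cases we may assume that $p\le r$, $p<\infty$ and $\tau>0$. Indeed, if $p>r$, replace $p$ by $r$. If $p=r=\infty$ and $\gamma=1/2$, replace $p$ by a finite number larger than $2d/s$. These changes enlarge $\Fc$ and keep $\zeta_\gamma<0$.

\emph{Choice of thresholds.} Define real numbers $j_0<j_1$ by
\[
2^{j_0(s+d)}=N=2^{j_1(\sigma+d-\gamma\delta)} .
\]
For $j\ge0$, put
\begin{equation}\label{eq:levels}
\rho_j=\min\Big\{1,\big(N2^{-j(s+d)}\big)^{1/(\gamma+1/p)}\Big\},\qquad a_j=\frac{2^{jd}\rho_j^\gamma}N,\qquad b_j=a_j\rho_j^{1/r}.
\end{equation}
Then $\rho_j=1$ for $j\le j_0$, and $a_j\rho_j^{1/p}=2^{-js}$ for $j\ge j_0$. Also $\rho_{j_1}=2^{-j_1\delta}$. Since $\log\rho_j$ is linear on $[j_0,j_1]$, we have $\rho_j\ge2^{-j\delta}\ge1/m_j$ for $j\le j_1$.

The function $\log_2b_j$ has slope $d$ before $j_0$ and slope $\zeta_\gamma/(\gamma+1/p)$ after $j_0$. Moreover $b_{j_0}=N^{-s/(s+d)}$ and $b_{j_1}=2^{-j_1\tau}$. Let $j^*=j_0$ if $\zeta_\gamma\le0$, and $j^*=j_1$ otherwise. Then $\max_{j\le j_1}b_j=b_{j^*}=N^{-\alpha_\gamma}$. If $\zeta_\gamma\ne0$, there is $\kappa>0$ such that
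\begin{equation}\label{eq:decay}
b_j\le N^{-\alpha_\gamma}2^{-\kappa|j-j^*|}
\end{equation}
for all $j\le j_1$, and even for all $j$ if $\zeta_\gamma<0$.

\emph{A good shift.} Put $w_j=(1+|j-j^*|)^2$, so that $\sum_j1/w_j<4$. By Lemma \ref{lem:disc} and Markov's inequality, there is $C_1\ge1$ such that the event
\[
\Omega=\big\{|\theta_j|_p\le C_1w_j2^{-js}\ \text{for all }j\big\}
\]
has probability at least $0.9$. Write $F_j$ and $T_j$ for the functions $F$ and $T$ of $\theta_j$. On $\Omega$ we have, for all $j$,
\begin{equation}\label{eq:good}
F_j(C_1w_ja_j)\le\rho_j,\qquad F_j(a_j)\le(C_1w_j)^p\rho_j,\qquad T_j(a_j)\le C_1w_jb_j .
\end{equation}
These inequalities are trivial if $\rho_j=1$. Otherwise they follow from $F_j(a)\le(|\theta_j|_p/a)^p$ and $T_j(a)\le a^{1-p/r}|\theta_j|_p^{p/r}$.

On $\Omega$ we also have $|\theta_j|_\infty\le\min(2^\ell,m_j^{1/p}|\theta_j|_p)\lesssim w_j2^{-j\sigma}$. Hence $|\theta_j|_r\le|\theta_j|_\infty^{1-p/r}|\theta_j|_p^{p/r}\lesssim w_j2^{-j\tau}$, and
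\begin{equation}\label{eq:tail}
\sum_{j>j_1}|\theta_j|_r\lesssim w_{j_1}b_{j_1}.
\end{equation}

\emph{The strategy.} Estimate the levels $j>j_1$ by zero. At each level $j\le j_1$, apply Theorem \ref{thm:vector} with
\[
a=C_2w_j^4a_j,\qquad\rho=\rho_j,\qquad\eta=1/(100w_j),
\]
where $C_2\ge C_1$. Condition $\boldsymbol{A_3}$ holds on $\Omega$ by (\ref{eq:good}).

The logarithmic factor of Theorem \ref{thm:vector} appears only if $\gamma=0$ and $r=\infty$. In that case $j^*=j_1$, and $\delta=d$ because $\tau>0$. Then $\rho_j2^{jd}\le2^{(j_1-j)(s+d)p}$, so this factor is at most $Cw_j$. In all cases level $j$ thus costs at most $CN/(C_2w_j)$ queries, and the total is at most $N$ for large $C_2$.

With probability at least $0.9-0.04>3/4$, inequalities (\ref{eq:T}), (\ref{eq:vector}), (\ref{eq:synth}), (\ref{eq:good}) and (\ref{eq:tail}) give
\[
\|\hat f-f\|_r\lesssim\sum_{j\le j_1}w_j^5b_j+w_{j_1}b_{j_1}.
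\]
If $\zeta_\gamma\ne0$, this is $O(N^{-\alpha_\gamma})$ by (\ref{eq:decay}). If $\zeta_\gamma=0$, it is $O(N^{-\alpha_\gamma}\log^{11}N)$, since $j_1\lesssim\log N$.
\end{proof}

\subsection{Theorem \ref{thm:adapt}}\label{app:adapt}

We keep the notation and the reductions of Section \ref{app:rates}, now for the analysis only, and we condition on $\omega$. It suffices to treat large $N$. Put
\[
J=\lfloor(2/d)\log_2N\rfloor,\qquad\Lambda=(\log N)^{10},\qquad a_j(\rho)=2^{jd}\rho^\gamma/N .
\]
Every integer $j\le j_1$ is at most $J$, because $\sigma+d-\gamma\delta\ge d/2$. A number $\rho$ is called \emph{dyadic} if $\rho=2^{-i}$ for an integer $i\ge0$.

\begin{proof}[Proof of (a)]
For each $j\le J$ and each dyadic $\rho\ge1/m_j$, run the procedure of Theorem \ref{thm:vector} with $r=\infty$, $a=\Lambda a_j(\rho)$ and $\eta=(\log N)^{-3}$. If its output has at most $\rho m_j$ nonzero entries, measure each of them again with accuracy $a$ and confidence $3\log_2N$. There are $O(\log^2N)$ pairs $(j,\rho)$, and each costs $O(N\log^7N/\Lambda)$ queries. The total is $o(N)$.

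For each coefficient, look at the most accurate of its new measurements. Let $\tilde\theta_{jk}$ be that measurement if its modulus exceeds twice its accuracy. Let $\tilde\theta_{jk}=0$ otherwise, and also if there is no new measurement or if $j>J$.

With probability $1-o(1)$, all the new measurements are within their accuracy, and all the runs for which $\boldsymbol{A_3}$ holds succeed. On this event, a coefficient whose best accuracy is $a'$ has error at most $\min(|\theta_{jk}|,3a')$. A coefficient that is not selected by a successful run with threshold $a$ has modulus at most $5a$. So for every $r$ we have $|\tilde\theta_j-\theta_j|_r\le|\theta_j|_r$ at all levels, and, for the pairs $(j,\rho)$ above,
\begin{equation}\label{eq:net}
F_j(\Lambda a_j(\rho))\le\rho\quad\Longrightarrow\quad|\tilde\theta_j-\theta_j|_r\le T_j(5\Lambda a_j(\rho)).
\end{equation}

For $j\le j_1$, take the dyadic $\rho\in[\rho_j,2\rho_j)$. Since $C_1w_j\le\Lambda$, (\ref{eq:good}) shows that (\ref{eq:net}) applies on $\Omega$. It gives
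\begin{equation}\label{eq:net2}
|\tilde\theta_j-\theta_j|_r\lesssim\Lambda w_jb_j .
\end{equation}
Summing over $j\le j_1$ and using (\ref{eq:tail}), we obtain an error of order at most $N^{-\alpha_\gamma}\log^{13}N$.

The case $\gamma=0$, $p=r=\infty$ was excluded by the reductions. There we use (\ref{eq:net}) with $\rho=1$. The error is then of order at most $\sum_j\min(2^{-js},\Lambda2^{jd}/N)\lesssim(\Lambda/N)^{s/(s+d)}$.
\end{proof}

\begin{proof}[Proof of (b)]
Here $\zeta_\gamma<0$, so that $j^*=j_0$ and $\gamma+1/r>0$. Write $\epsilon=N^{-s/(s+d)}$. First compute the vectors $\tilde\theta_j$ of part (a).

\emph{The pilot experiment.} Let $\xi=2^{-\lceil\sqrt{\log N}\rceil}$. At each level $j\le J$ with $2^{jd}\ge\xi^{-3}$, draw $\lceil\xi^{-1}\log^2N\rceil$ indices independently and uniformly. Measure them with accuracy $a_j(\xi)$ and confidence $\log_2N$. The total cost is $O(N\xi^{3/2}\log^4N)=o(N)$.

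Let $\hat F_j(a)$ be the fraction of these measurements whose modulus exceeds $a$. With probability $1-o(1)$, all of them are within their accuracy. Chernoff's bound then shows that, with probability $1-o(1)$, for all these levels and all dyadic $\rho\ge\xi$,
\begin{equation}\label{eq:pilot}
F_j(a_j(\rho))\le\rho\ \Longrightarrow\ \hat F_j(2a_j(\rho))\le2\rho\ \Longrightarrow\ F_j(3a_j(\rho))\le4\rho .
\end{equation}
Let $\hat\rho_j$ be the smallest dyadic $\rho\ge\xi$ that satisfies the middle inequality. Call $j$ \emph{active} if $\hat\rho_j>\xi$. Levels without a pilot experiment are inactive. Put $S_j=a_j(\hat\rho_j)\hat\rho_j^{1/r}$, and let $\hat\jmath$ maximize $S_j$ over the active levels, if there are any.

\emph{The main experiment.} Put $v_j=(1+|j-\hat\jmath|)^2$. At each active level, let $\hat\theta_j$ be the output of Theorem \ref{thm:vector} with
\[
a=C_3v_j^3a_j(\hat\rho_j),\qquad\rho=\min(1,4\hat\rho_j),\qquad\eta=1/(100v_j).
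\]
Level $j$ costs at most $CN/(C_3v_j)$ queries. We choose $C_3\ge3$, depending only on $d,\ell,r$, so that the total is at most $N/2$. Condition $\boldsymbol{A_3}$ holds by (\ref{eq:pilot}). At inactive levels, let $\hat\theta_j=\tilde\theta_j$.

With probability at least $0.9-0.04-o(1)>3/4$, the event $\Omega$, the event of part (a) and (\ref{eq:pilot}) all hold, and all these runs succeed. We argue on this event.

\emph{Active levels.} By (\ref{eq:good}), every dyadic $\rho\ge\min\{1,(C_1w_j)^p\rho_j\}$ satisfies $F_j(a_j(\rho))\le\rho$. By (\ref{eq:pilot}), an active level therefore has $\hat\rho_j\le2(C_1w_j)^p\rho_j$. With (\ref{eq:T}) and (\ref{eq:good}), this gives
\[
S_j\lesssim w_j^{2p}b_j,\qquad T_j(3a_j(\hat\rho_j))\lesssim w_j^{p+1}b_j .
\]
By (\ref{eq:decay}), we get $S_j\lesssim\epsilon2^{-\kappa|j-j_0|/2}$ at every active level, including $\hat\jmath$. Since also $S_j\le S_{\hat\jmath}$,
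\[
S_j\lesssim\epsilon\,2^{-\kappa\max(|j-j_0|,\,|\hat\jmath-j_0|)/2}\le\epsilon\,2^{-\kappa|j-\hat\jmath|/4}.
\]
So the $S_j$ decay geometrically around $\hat\jmath$, whether or not $\hat\jmath$ is close to $j_0$. By (\ref{eq:vector}) and (\ref{eq:T}),
\[
\sum_{j\text{ active}}|\hat\theta_j-\theta_j|_r\lesssim\sum_{j\text{ active}}\big(w_j^{p+1}b_j+v_j^3S_j\big)\lesssim\epsilon .
\]

\emph{Inactive levels.} Let $W=\{j:|j-j_0|\le B\log\log N\}$. For a large enough constant $B$, the inactive levels outside $W$ contribute $O(\epsilon)$, by (\ref{eq:net2}), (\ref{eq:decay}) and (\ref{eq:tail}).

For $j\in W$ and large $N$, the pilot experiment is run at level $j$. We also have $\rho_j\ge(\log N)^{-C}\ge\xi$, so that $a_j(\xi)\le a_j$, and $2^{jd}/N\le\epsilon(\log N)^C$. If such a level is inactive, (\ref{eq:pilot}) gives $F_j(3a_j(\xi))\le4\xi$. Thus (\ref{eq:net}) applies with $\rho=4\xi$. Together with (\ref{eq:T}) and (\ref{eq:good}), it yields
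\[
|\hat\theta_j-\theta_j|_r\le T_j(3a_j(\xi))+5\Lambda a_j(4\xi)(4\xi)^{1/r}\lesssim w_jb_j+\epsilon(\log N)^C\xi^{\gamma+1/r}.
\]
Since $\gamma+1/r>0$ and $\xi$ decreases faster than any power of $\log N$, the sum over $W$ is $O(\epsilon)$. Inequality (\ref{eq:synth}) completes the proof.
\end{proof}

\end{document}
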